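\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Cubic quasilinear Schr\"odinger equations]
{Cubic quasilinear Schr\"odinger equations with small data: a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marzuola, Metcalfe and Tataru proved that cubic quasilinear Schr\"odinger
systems are locally well-posed for small data in $H^s(\R^d)$ when
$s>\frac{d+5}2$, and when $s>\frac{d+3}2$ for systems in divergence form.
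We give a short, self-contained proof of their theorem. Local smoothing is
read off from the flux of mass through a hyperplane. It is paired with a
maximal function bound which, at this regularity, is only a Sobolev
embedding. The proof covers all dimensions and all signatures of the metric,
and gives uniqueness in the whole of $C([0,1];H^s)$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem in unweighted Sobolev spaces for the
quasilinear Schr\"odinger system
\begin{equation}\label{nondiv}
i\p_t u+g^{jl}(u,\nabla u)\p_j\p_l u=F(u,\nabla u),\qquad u(0)=u_0,
\end{equation}
and for its counterpart in divergence form,
\begin{equation}\label{div}
i\p_t u+\p_j\big(g^{jl}(u)\p_l u\big)=F(u,\nabla u),\qquad u(0)=u_0.
\end{equation}
The unknown $u$ maps $[0,1]\times\R^d$ to $\C^m$, with $d,m\ge1$. The
functions $g$ and $F$ are smooth in the real sense and take values in
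$\R^{d\times d}$ and $\C^m$. The problem is cubic, which means that
\[
g=g_0+h,\qquad h(z)=O(|z|^2),\qquad F(z)=O(|z|^3)\qquad\text{as } z\to0 .
\]
Here $g_0$ is a real symmetric invertible matrix, the main case being
$g_0=I_d$. We may assume that $g$ is symmetric. Indeed, its antisymmetric part
does not contribute to \eqref{nondiv}, and in \eqref{div} it gives a cubic
first order term which can be included in $F$.

General quasilinear Schr\"odinger equations were first solved for smooth,
localized data by Kenig, Ponce and Vega \cite{KPV2}, and with Rolvung
\cite{KPRV} for indefinite metrics. Marzuola, Metcalfe and Tataru treated
small rough data, for quadratic interactions in \cite{MMT1} and for cubic ones
in \cite{MMT2}. Large nontrapping data were considered in \cite{MMT3,PT}.
The proof in \cite{MMT2} uses local energy spaces summed over cubes, atomic
spaces for the source terms, trilinear estimates, and a positive commutator
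argument for a paradifferential equation.

Shao and Zhou \cite{SZ} found a more elementary proof for $d\ge2$. They combine
momentum identities carrying a solution-dependent weight with energy estimates
of integer and half-integer order, using commutator bounds of Calder\'on and
Kato--Ponce type. In another direction, Ifrim and Tataru \cite{IT1,IT2} and
Ifrim, Pineau and Tataru \cite{IPT} lowered the regularity thresholds by one
derivative, using interaction Morawetz estimates (in the case of \eqref{div},
for $F$ at most quadratic in $\nabla u$). The papers \cite{IT2,IPT} start from
the regular solutions provided by \cite{MMT2,MMT3,PT}.

Our aim is a simpler proof of the main theorem of \cite{MMT2}, in the following
form.

\begin{thm}\label{main}
a) Let $s>\frac{d+5}2$. There is an $\epsilon_0>0$ such that, whenever
$\|u_0\|_{H^s}\le\epsilon_0$, the problem \eqref{nondiv} has exactly one
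solution $u\in C([0,1];H^s)$. It satisfies
$\|u\|_{L^\infty H^s}\lesssim\|u_0\|_{H^s}$. On this ball of data, the map
$u_0\mapsto u$ is continuous from $H^s$ to $C([0,1];H^s)$, and Lipschitz from
$H^{s-1}$ to $C([0,1];H^{s-1})$.

b) For \eqref{div}, the same conclusions hold when $s>\frac{d+3}2$.
\end{thm}

The proof rests on two observations. First, if $u$ is bounded in $H^s$ and
$\p_tu$ is bounded in $H^{s-2}$, then $u$ and $\nabla u$ lie in
$L^2_{x_j}L^\infty_{t,x'}$ as soon as $s>\frac{d+3}2$. This uses no
dispersion. Second, for a wave with frequency in a small ball around $\xi_0$,
the mass current is approximately $2g_0\xi_0|v|^2$. The mass identity on a
half-space therefore gives the local smoothing bound in
$L^\infty_{x_j}L^2_{t,x'}$. Thus one identity gives both the energy estimate and
the smoothing estimate, and it involves no derivative of the metric.

These two bounds fit together by H\"older's inequality. As a result we need no
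momentum identity or multiplier construction, no decomposition into cubes, no
truncation of the metric, and no fractional commutator estimates. The
nonlinear terms are handled by one splitting into low and high frequencies.

Several ingredients are borrowed. The pairing of smoothing and maximal function
estimates goes back to Kenig, Ponce and Vega \cite{KPV1}, and the directional
norms are those used by Ionescu and Kenig \cite{IK}. Kato \cite{Kato} derived
smoothing from the local mass identity for the KdV equation. Frequency localized
density-flux identities are the source of the bilinear estimates in
\cite{IT2,IPT,LSZZ}, and Lemma~\ref{flux} can be seen as an elementary relative
of these, with one wave replaced by a fixed hyperplane. An angular
decomposition is already used in \cite{MMT1,MMT2}. The telescoping sum in
Proposition~\ref{moser} is Meyer's \cite{Mey}. We construct solutions by
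artificial viscosity as in \cite{KPV2,SZ}, and prove continuity with weighted
dyadic sums in the spirit of \cite{KT}.

Section~\ref{sec:spaces} introduces the norms and proves the maximal function
bound. The product and commutator estimates are in Section~\ref{sec:mult}, and
the linear estimate is in Section~\ref{sec:led}. Theorem~\ref{main} is proved in
Section~\ref{sec:proof}.

\section{Function spaces and notation}\label{sec:spaces}

Functions are defined on $I\times\R^d$, where $I=[0,T]$ and $T\le1$. Constants
never depend on $T$, or on the viscosity $\nu\in[0,1]$ which appears below.
We write $L^pL^q$ for $L^p_tL^q_x$, and $L^p_{x_j}L^q$ for
$L^p_{x_j}L^q_{t,x'}$, where $x'$ denotes the $d-1$ coordinates other than
$x_j$.

Fix a real radial $\phi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$.
Let $S_{\le k}=\phi(2^{-k}D_x)$ for $k\ge0$ and $S_{\le k}=0$ for $k<0$, and put
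\[
S_k=S_{\le k}-S_{\le k-1},\qquad S_{>k}=1-S_{\le k}.
\]

We use three norms, for coefficients, solutions and source terms respectively:
\[
\|w\|_M=\max_j\|w\|_{L^2_{x_j}L^\infty},\qquad
\|v\|_X=\sup_{\|w\|_M\le1}\|wv\|_{L^2L^2},
\]
\[
\|f\|_Y=\max_j\|f\|_{L^1_{x_j}L^2}.
\]
By H\"older's inequality and the definition of $X$,
\begin{equation}\label{lateral}
\|v\|_X\le\|v\|_{L^\infty_{x_j}L^2}\qquad\text{for each } j,
\end{equation}
\begin{equation}\label{holder}
\|wv\|_{L^2L^2}\le\|w\|_M\|v\|_X,\qquad
\|wf\|_Y\le\|w\|_M\|f\|_{L^2L^2}.
\end{equation}
All of these norms are invariant under spatial translations. Hence convolution
in $x$ with a kernel $K$ has norm at most $\|K\|_{L^1}$ in each of them. In
particular, a derivative of a function with frequencies $|\xi|\lesssim2^k$ costs
a factor $O(2^k)$. For such a function, Bernstein's inequality in $x_j$ also
gives
\begin{equation}\label{crude}
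\|v\|_{L^\infty_{x_j}L^2}\lesssim 2^{k/2}\|v\|_{L^\infty L^2}.
\end{equation}

Fix an integer $N\ge s+1$. A positive sequence $\omega=(\omega_k)_{k\ge0}$ is
\emph{admissible} if $2\le\omega_{k+1}/\omega_k\le2^N$ for all $k$. We set
\[
\|v\|_{X_k}=\|v\|_{L^\infty L^2}+2^{k/2}\|v\|_X,
\]
\[
\|v\|_{X^\omega}^2=\sum_k\omega_k^2\|S_kv\|_{X_k}^2,\qquad
\|u_0\|_{H^\omega}^2=\sum_k\omega_k^2\|S_ku_0\|_{L^2}^2 .
\]
When $\omega_k=2^{k\sigma}$ we write $X^\sigma$. Note that
$\|v\|_{L^\infty H^\sigma}\lesssim\|v\|_{X^\sigma}$.

All frequency summations will be done with the operator
\[
(\K c)_k=\sum_{n\ge0}2^{(n-k)/2}\min(1,2^{N(n-k)})\,c_n .
\]
If $\omega$ is admissible, then $\omega_k/\omega_n$ times the kernel of $\K$ is
at most $2^{-|n-k|/2}$. By Young's inequality,
\begin{equation}\label{schur}
\|\omega\,\K c\|_{\ell^2}\lesssim\|\omega c\|_{\ell^2}
\qquad\text{uniformly over admissible }\omega .
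\end{equation}

The next lemma is the source of the threshold in Theorem~\ref{main}.

\begin{lemma}\label{maximal}
If $\sigma>\frac{d+1}2$, then
\[
\|v\|_M\lesssim\|v\|_{L^\infty H^\sigma}
+\|(\p_t+\nu\Delta^2)v\|_{L^\infty H^{\sigma-2}} .
\]
\end{lemma}

\begin{proof}
Normalize the right side to be $1$, and let $w=S_kv$ and
$f=(\p_t+\nu\Delta^2)w$. Pairing this equation with $\p_tw$ gives
\[
\|\p_tw\|_{L^2L^2}^2\le\nu\|\Delta w(0)\|_{L^2}^2+\|f\|_{L^2L^2}^2
\lesssim2^{2k(2-\sigma)} .
\]
We apply Bernstein's inequality in $x'$, followed by the pointwise bound
$\sup_t|w|^2\le|w(0)|^2+2\int_I|w||\p_tw|\,dt$. This yields
\[
\|w\|_{L^2_{x_j}L^\infty}^2
\lesssim2^{k(d-1)}\big(\|w(0)\|_{L^2}^2+\|w\|_{L^2L^2}\|\p_tw\|_{L^2L^2}\big)
\lesssim2^{k(d+1-2\sigma)} .
\]
The square roots of these bounds are summable in $k$.
\end{proof}

\section{Nonlinear and commutator estimates}\label{sec:mult}

In this section and the next, $U\in L^2L^2$ is a vector valued function with
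\begin{equation}\label{Usmall}
\|U\|_{L^\infty L^\infty}+\|U\|_M\lesssim\epsilon\le1 .
\end{equation}
A coefficient $b$ is called \emph{quadratic in $U$} if $b=\Phi(U)$, where $\Phi$
is smooth and $\Phi(z)=O(|z|^2)$ as $z\to0$. Its values may be scalars, vectors
or real linear maps, and constants may depend on $\Phi$. Since
$|b|\lesssim|U|^2$, the two inequalities in \eqref{holder} give
\begin{equation}\label{bw}
\|bw\|_Y\lesssim\epsilon^2\|w\|_X .
\end{equation}
The same bound holds for every spatial translate of $b$.

The high frequencies of $b$ are controlled by the sequence
\[
\beta_k=\sum_{n\ge0}\min(1,2^{N(n-k)})\|S_nU\|_X .
\]

\begin{prop}\label{moser}
If $b$ is quadratic in $U$ and $k\ge4$, then
\[
\|S_{>k-4}b\|_{L^2L^2}\lesssim\epsilon\beta_k .
\]
\end{prop}

\begin{proof}
Since $\Phi(S_{\le n}U)\to\Phi(U)$ in $L^2L^2$, we can write
\[
b=\sum_{n\ge0}b_nS_nU,\qquad
b_n=\int_0^1\Phi'(S_{\le n-1}U+rS_nU)\,dr .
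\]
Let $Z$ be the argument of $\Phi'$. By \eqref{Usmall}, each spatial derivative
$\p^\alpha Z$ is $O(\epsilon2^{n|\alpha|})$ both in $L^\infty L^\infty$ and in
$M$. Now $|\Phi'(Z)|\lesssim|Z|$, and for $\alpha\ne0$ every term in the chain
rule expansion of $\p^\alpha(\Phi'(Z))$ contains a derivative of $Z$. Placing one
factor in $M$ and the others in $L^\infty L^\infty$, we get
$\|\p^\alpha b_n\|_M\lesssim\epsilon2^{n|\alpha|}$. The Leibniz rule and
\eqref{holder} then give
\[
\|\nabla^p(b_nS_nU)\|_{L^2L^2}\lesssim\epsilon2^{np}\|S_nU\|_X,
\qquad p=0,N .
\]
By Plancherel's theorem,
$\|S_{>k-4}f\|_{L^2}\lesssim2^{-kp}\|\nabla^pf\|_{L^2}$. We use $p=N$ for $n<k$
and $p=0$ for $n\ge k$, and sum over $n$.
\end{proof}

Every error term in the proof will be bounded by the quantity
\[
R_k(w)=\epsilon^2\|S_{>k-4}w\|_X+\epsilon\beta_k\|S_{\le k-4}w\|_M .
\]

\begin{prop}\label{products}
Let $Q=q(2^{-k}D)S_k$, where $q$ is a fixed smooth function and $k\ge0$. Suppose
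that $b$ is quadratic in $U$, and that $h$ is a bounded real function whose
gradient is quadratic in $U$. Then, for $w\in L^2L^2$,
\begin{align}
\|Q(bw)\|_Y&\lesssim R_k(w),\label{prod}\\
\|\nabla[Q,h]w\|_Y&\lesssim R_k(w).\label{comm}
\end{align}
\end{prop}

\begin{proof}
Write $f^{\lo}=S_{\le k-4}f$ and $f^{\hi}=S_{>k-4}f$, and split
$w=w^{\hi}+w^{\lo}$. The kernel $K$ of $Q$ satisfies
\[
\|K\|_{L^1}+2^{-k}\|\nabla K\|_{L^1}+\big\||y|\nabla K\big\|_{L^1}\lesssim1 .
\]

{\bf High frequencies.} The bound for $Q(bw^{\hi})$ follows from \eqref{bw}.
For the commutator we have $\nabla[Q,h]=[\nabla Q,h]-(\nabla h)Q$, where
\[
[\nabla Q,h]w^{\hi}(x)
=-\int_0^1\!\!\int\nabla K(y)\,\big(y\cdot\nabla h(x-ry)\big)\,
w^{\hi}(x-y)\,dy\,dr .
\]
By \eqref{bw} and translation invariance, both terms have $Y$ norm
$O(\epsilon^2\|w^{\hi}\|_X)$.

{\bf Low frequencies.} We may assume $k\ge4$, since otherwise $w^{\lo}=0$. The
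functions $w^{\lo}$, $b^{\lo}w^{\lo}$ and $h^{\lo}w^{\lo}$ have frequencies
$|\xi|\le2^{k-2}$, so $Q$ annihilates them. Hence
\[
Q(bw^{\lo})=Q(b^{\hi}w^{\lo}),\qquad
\nabla[Q,h]w^{\lo}=\nabla Q(h^{\hi}w^{\lo}).
\]
By \eqref{holder}, the $Y$ norms of these are at most a constant times
\[
\big(\|b^{\hi}\|_{L^2L^2}+2^k\|h^{\hi}\|_{L^2L^2}\big)\|w^{\lo}\|_M .
\]
Since $2^k\|h^{\hi}\|_{L^2L^2}\lesssim\|(\nabla h)^{\hi}\|_{L^2L^2}$, it remains
to apply Proposition~\ref{moser} to $b$ and $\nabla h$.
\end{proof}

\section{Local energy decay}\label{sec:led}

We now turn to the linear operator
\[
Lv=i(\p_t+\nu\Delta^2)v+\p_j(g^{jl}\p_lv),
\]
where $g=g_0+h(t,x)$ is real and symmetric, $\nabla h$ is quadratic in $U$, and
$|h|\le\delta$. The constant $\delta\in(0,\frac14)$ depends only on $g_0$ and
$d$, and is chosen in Lemma~\ref{flux}. Our linear estimate is the following.

\begin{prop}\label{linear}
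If $v\in L^\infty H^2$ and $Lv\in L^\infty L^2$, then for every $k\ge0$,
\begin{equation}\label{lin}
\|S_kv\|_{X_k}\lesssim\|S_kv(0)\|_{L^2}
+2^{-k/2}\big(\|S_kLv\|_Y+R_k(\nabla v)\big).
\end{equation}
\end{prop}

We first consider waves which travel in essentially one direction.

\begin{lemma}\label{flux}
Let $v:I\to L^2$ be Lipschitz. Suppose either that $k=0$ and $\hat v(t)$ is
supported in $\{|\xi|\le2\}$, or that $k\ge1$ and $\hat v(t)$ is supported in a
fixed ball $\{|\xi-\xi_0|\le\delta2^k\}$ with $2^{k-1}\le|\xi_0|\le2^{k+1}$. If
$\delta$ is small enough, then
\[
\|v\|_{X_k}\lesssim\|v(0)\|_{L^2}+2^{-k/2}\|Lv\|_Y .
\]
\end{lemma}

\begin{proof}
Let $f=Lv$, and assume that $\|f\|_Y<\infty$. Because $g$ is real and symmetric,
we have the mass identity
\begin{equation}\label{mass}
\p_t|v|^2+2\operatorname{div}J
=2\Im(\bar v\cdot f)-2\nu\Re(\bar v\cdot\Delta^2v),
\end{equation}
with current $J^j=g^{jl}\Im(\bar v\cdot\p_lv)$. All its terms are integrable,
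since $v$ has bounded frequencies and $g$ is Lipschitz in $x$.

If $k\ge1$, the invertibility of $g_0$ allows us to fix $j$ with
$|(g_0\xi_0)_j|\gtrsim2^k$. If $k=0$, take $j=1$. Put
\[
A=\|v\|_{L^\infty_{x_j}L^2},\qquad E=\|v(0)\|_{L^2}^2+\|f\|_YA .
\]
Then $A$ is finite by \eqref{crude}, and $\iint|v||f|\le\|f\|_YA$. Integrating
\eqref{mass} over $[0,t]\times\R^d$ gives
\begin{equation}\label{energy}
\|v\|_{L^\infty L^2}^2+\nu\|\Delta v\|_{L^2L^2}^2\lesssim E .
\end{equation}
We claim that also
\begin{equation}\label{smoothing}
2^kA^2\lesssim E .
\end{equation}
The lemma follows by adding these two bounds, absorbing $2^{k/2}A$ with Young's
inequality, and using \eqref{lateral}.

For $k=0$, the claim follows from \eqref{crude} and \eqref{energy}. For $k\ge1$,
we integrate \eqref{mass} over $I\times\{x_j<\tau\}$. As $|\xi|\sim2^k$ on the
support of $\hat v$, the viscous term is bounded by
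\[
2\nu\|v\|_{L^2L^2}\|\Delta^2v\|_{L^2L^2}\lesssim\nu\|\Delta v\|_{L^2L^2}^2 .
\]
In view of \eqref{energy}, we obtain
\begin{equation}\label{fluxbound}
\sup_\tau\Big|\int_{x_j=\tau}J^j\,dx'\,dt\Big|\lesssim E .
\end{equation}
On the other hand,
\[
J^j=(g_0\xi_0)_j|v|^2
+g_0^{jl}\Im\big(\bar v\cdot(\p_l-i\xi_{0,l})v\big)
+h^{jl}\Im(\bar v\cdot\p_lv).
\]
The operator $\nabla-i\xi_0$ acts on $v$ as the multiplier
$i(\xi-\xi_0)\phi\big((\xi-\xi_0)/(\delta2^k)\big)$, whose kernel has $L^1$ norm
$O(\delta2^k)$. Therefore
\[
\|(\nabla-i\xi_0)v\|_{L^\infty_{x_j}L^2}\lesssim\delta2^kA,\qquad
\|\nabla v\|_{L^\infty_{x_j}L^2}\lesssim2^kA .
\]
By the Cauchy--Schwarz inequality, the last two terms of $J^j$ contribute
$O(\delta2^kA^2)$ to the integral in \eqref{fluxbound}, with a constant
independent of $\delta$. The supremum over $\tau$ of the contribution of the
first term is $|(g_0\xi_0)_j|A^2\gtrsim2^kA^2$. So \eqref{smoothing} holds for
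small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
Cover the annulus $\{\frac12\le|\xi|\le2\}$ by finitely many balls of radius
$\delta$ centered in it, and let $\{q_a\}$ be a subordinate smooth partition of
unity on the annulus. For $k\ge1$, the operator $S_k$ is the sum of the
operators $Q=q_a(2^{-k}D)S_k$. For $k=0$, take $Q=S_0$. In each case $Qv$ is
Lipschitz in time, since $\p_tv\in L^\infty H^{-2}$, and
\[
LQv=QLv-\p_j[Q,h^{jl}]\p_lv .
\]
We apply Lemma~\ref{flux} to $Qv$, estimate the commutator by \eqref{comm}, and
sum over $a$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We begin with part (b), so that $s>\frac{d+3}2\ge2$. Part (a) is treated at the
end. For $0\le\nu\le1$ we consider the equation
\begin{equation}\label{visc}
i(\p_t+\nu\Delta^2)u+\mathcal N(u)=0,\qquad u(0)=u_0,
\end{equation}
where $\mathcal N(u)=\p_j(g^{jl}(u)\p_lu)-F(u,\nabla u)$.

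We use two textbook facts about $H^r(\R^d)$ with $r>\frac d2$; see
\cite[Chapter 2]{BCD}. Multiplication is bounded from $H^r\times H^\rho$ to
$H^\rho$ for $0\le\rho\le r$. Composition with a smooth function vanishing at
$0$ maps $H^r$ to itself, and is Lipschitz on bounded sets. Taking $r=s-1$, we
see that
\begin{equation}\label{Nlip}
\mathcal N:H^s\to H^{s-2}\text{ is Lipschitz on bounded sets, and }
\mathcal N(0)=0 .
\end{equation}

\subsection{A priori bounds}
A distributional solution $u\in L^\infty(I;H^s)$ of \eqref{visc} is called
\emph{small} if $\|u\|_{L^\infty H^s}\le\epsilon$. The constant $\epsilon>0$ is
chosen small enough for the next two proofs, depending only on $g$, $F$, $s$ and
$N$. A small solution is weakly continuous in $H^s$, so its initial value makes
sense.

Let $u$ be a small solution and put $U=(u,\nabla u)$. By \eqref{Nlip},
\[
\|U\|_{L^\infty H^{s-1}}+\|(\p_t+\nu\Delta^2)U\|_{L^\infty H^{s-3}}
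\lesssim\epsilon .
\]
Since $s-1>\frac{d+1}2$, Sobolev embedding and Lemma~\ref{maximal} give
\eqref{Usmall}. Moreover $|h(u)|\le\delta$, and $\nabla(h(u))=h'(u)\nabla u$ is
quadratic in $U$. Thus Proposition~\ref{linear} applies to the operator $L$ with
metric $g(u)$.

\begin{prop}\label{apriori}
For every small solution $u$ of \eqref{visc} and every admissible $\omega$,
\begin{equation}\label{ap}
\|u\|_{X^\omega}\lesssim\|u_0\|_{H^\omega},
\end{equation}
with a constant independent of $\omega$. In particular,
$\|u\|_{X^s}\lesssim\|u_0\|_{H^s}$.
\end{prop}

\begin{proof}
We have $Lu=F(U)=bU$, where $b=\int_0^1F'(rU)\,dr$ is quadratic in $U$. Let
$c_k=\|S_ku\|_{X_k}$. By \eqref{lin} and \eqref{prod},
\[
c_k\lesssim\|S_ku_0\|_{L^2}+2^{-k/2}R_k(U).
\]
Since $\|S_nU\|_X\lesssim2^{n/2}c_n$, we have
\begin{equation}\label{beta}
\|S_{>k-4}U\|_X\lesssim\beta_k\lesssim2^{k/2}(\K c)_k .
\end{equation}
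Also $\|S_{\le k-4}U\|_M\lesssim\epsilon$. Hence
\[
c_k\lesssim\|S_ku_0\|_{L^2}+\epsilon^2(\K c)_k .
\]
If $\|\omega c\|_{\ell^2}$ is finite, \eqref{schur} lets us absorb the last term,
and \eqref{ap} follows.

In general, \eqref{lateral} and \eqref{crude} give $c_k\lesssim2^{k(1-s)}$. As
$s>2$, the required norm is finite for the admissible weights
$\min(\omega_k,2^{k+p})$. We apply the preceding argument to these weights and
let $p\to\infty$.
\end{proof}

\begin{prop}\label{difference}
Any two small solutions $u,\tilde u$ of \eqref{visc} with $\nu=0$ satisfy
\begin{equation}\label{weaklip}
\|u-\tilde u\|_{X^{s-1}}\lesssim\|u_0-\tilde u_0\|_{H^{s-1}} .
\end{equation}
\end{prop}

\begin{proof}
Let $v=u-\tilde u$, $\tilde U=(\tilde u,\nabla\tilde u)$ and $V=U-\tilde U$.
With $L$ still built from $g(u)$,
\begin{align*}
Lv&=F(U)-F(\tilde U)
-\p_j\big((g^{jl}(u)-g^{jl}(\tilde u))\p_l\tilde u\big)\\
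&=bV+\p_j(a^jv),
\end{align*}
where
\[
b=\int_0^1F'(\tilde U+rV)\,dr,\qquad
a^jv=-\Big(\int_0^1(h^{jl})'(\tilde u+rv)\,v\,dr\Big)\p_l\tilde u .
\]
The coefficients $b$ and $a^j$ are quadratic in the pair $(U,\tilde U)$. We use
Sections~\ref{sec:mult} and~\ref{sec:led} with this pair in place of $U$.

The functions $h(u)$, $b$ and $a^j$ are bounded in $L^\infty H^{s-1}$, so
multiplication by them is bounded on $H^{s-2}$. The equation for $v$ then gives
$\|\p_tv\|_{L^\infty H^{s-3}}\lesssim\|v\|_{L^\infty H^{s-1}}$. By
Lemma~\ref{maximal},
\begin{equation}\label{vM}
\|v\|_M\lesssim\|v\|_{X^{s-1}} .
\end{equation}

Let $e_k=\|S_kv\|_{X_k}$, and now let
$c_k=\|S_ku\|_{X_k}+\|S_k\tilde u\|_{X_k}$. We use \eqref{lin}, and then
\eqref{prod} with $q=1$ and with $q=i\xi_j$, to get
\[
e_k\lesssim\|S_kv(0)\|_{L^2}+2^{-k/2}\big(R_k(V)+2^kR_k(v)\big).
\]
The factors in the last two terms satisfy
\begin{align*}
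\|S_{>k-4}V\|_X+2^k\|S_{>k-4}v\|_X&\lesssim2^{k/2}(\K e)_k,\\
\|S_{\le k-4}V\|_M+2^k\|S_{\le k-4}v\|_M&\lesssim2^k\|v\|_M,
\end{align*}
and $\beta_k\lesssim2^{k/2}(\K c)_k$ as in \eqref{beta}. Therefore
\[
e_k\lesssim\|S_kv(0)\|_{L^2}+\epsilon^2(\K e)_k
+\epsilon\,2^k(\K c)_k\|v\|_M .
\]
We multiply by $2^{k(s-1)}$ and take the $\ell^2$ norm. The weights $2^{k(s-1)}$
and $2^{ks}$ are admissible, and $\|2^{ks}c_k\|_{\ell^2}\lesssim\epsilon$ by
Proposition~\ref{apriori}. So \eqref{schur} and \eqref{vM} yield
\[
\|v\|_{X^{s-1}}\lesssim\|v(0)\|_{H^{s-1}}+\epsilon^2\|v\|_{X^{s-1}} .
\]
The last term is finite by Proposition~\ref{apriori}, and can be absorbed.
\end{proof}

\subsection{Existence, uniqueness and continuity}\label{sec:wp}
By Proposition~\ref{apriori}, there is a $C\ge1$ such that small solutions obey
$\|u\|_{L^\infty H^s}\le C\|u_0\|_{H^s}$. Set $\epsilon_0=\epsilon/(2C)$, and let
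$\|u_0\|_{H^s}\le\epsilon_0$. Then every solution $u\in C(I;H^s)$ of
\eqref{visc} is small. Otherwise there would be a first time at which
$\|u(t)\|_{H^s}=\epsilon$, and the bound on $[0,t]$ would give
$\epsilon\le\epsilon/2$. Uniqueness in $C(I;H^s)$ and the Lipschitz bound in
Theorem~\ref{main} now follow from \eqref{weaklip}.

To prove existence, first let $\nu>0$. The operator $e^{-\nu t\Delta^2}$ maps
$H^{s-2}$ to $H^s$ with norm $O(1+(\nu t)^{-1/2})$, which is integrable at
$t=0$. By \eqref{Nlip} and the contraction principle, the equation
\[
u(t)=e^{-\nu t\Delta^2}u_0
+i\int_0^te^{-\nu(t-t')\Delta^2}\mathcal N(u(t'))\,dt'
\]
has a solution in $C([0,T];H^s)$, with $T$ depending only on $\nu$ and on an
upper bound for $\|u_0\|_{H^s}$. This solution stays small, so it extends to a
small solution $u^\nu$ of \eqref{visc} on $[0,1]$.

The family $u^\nu$ is bounded in $L^\infty H^s$, and $\p_tu^\nu$ is bounded in
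$L^\infty H^{s-4}$. By the Rellich and Arzel\`a--Ascoli theorems, along a
sequence $\nu\to0$ it converges in $C([0,1];H^{s'}_{\rm loc})$ for every $s'<s$.
In particular $u^\nu$ and $\nabla u^\nu$ converge locally uniformly. The limit
$u$ is thus a small solution of \eqref{div} with data $u_0$. By
Proposition~\ref{apriori}, $\|u\|_{X^s}\lesssim\|u_0\|_{H^s}$. The series
$\sum_kS_ku$ therefore converges in $L^\infty H^s$. Its terms are continuous in
time, so $u\in C([0,1];H^s)$.

For continuous dependence, fix an integer $p\ge0$ and consider the admissible
weight $\omega^p_k=2^{ks}\min(1,2^{k-p})$. Let $u$ and $\tilde u$ be the solutions
with data $u_0$ and $\tilde u_0$. Separating $k<p$ from $k\ge p$, and using
\eqref{weaklip} and \eqref{ap}, we find
\begin{align*}
\|u-\tilde u\|_{X^s}
&\le2^p\|u-\tilde u\|_{X^{s-1}}+\|u\|_{X^{\omega^p}}
+\|\tilde u\|_{X^{\omega^p}}\\
&\lesssim2^p\|u_0-\tilde u_0\|_{H^s}+\|u_0\|_{H^{\omega^p}} .
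\end{align*}
The last term tends to $0$ as $p\to\infty$, by dominated convergence. Letting
$\tilde u_0\to u_0$ in $H^s$ and then $p\to\infty$ shows that the solution map is
continuous into $X^s$, and hence into $C([0,1];H^s)$. This proves part (b).

\subsection{The equation in nondivergence form}
Now let $s>\frac{d+5}2$, and consider \eqref{visc} with
\[
\mathcal N(u)=g^{jl}(W)\p_j\p_lu-F(W),\qquad
W=(w_0,\dots,w_d)=(u,\nabla u).
\]
Property \eqref{Nlip} still holds. If $u\in L^\infty H^s$ is a solution and $L$
is built from $g(W)$, then
\begin{align*}
Lw_0&=F(W)+\p_j\big(g^{jl}(W)\big)w_l,\\
Lw_n&=\p_n\big(F(W)\big)+\p_j\big(g^{jl}(W)\big)\p_lw_n
-\p_n\big(g^{jl}(W)\big)\p_jw_l
\end{align*}
for $1\le n\le d$. The right sides are fixed smooth functions of $(W,\nabla W)$
which vanish to third order at the origin. So $W$ solves a regularized system of
the form \eqref{div}, and Propositions~\ref{apriori} and~\ref{difference} apply
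to $W$ at regularity $s-1>\frac{d+3}2$.

Since $\|W\|_{H^{\sigma-1}}\sim\|u\|_{H^\sigma}$, the arguments of
Section~\ref{sec:wp} carry over, with the a priori bounds applied to $W$. In the
limit $\nu\to0$, the second derivatives of $u^\nu$ also converge locally
uniformly, because $s-2>\frac d2$. The limit therefore solves \eqref{nondiv}.
This proves part (a). \qed

\medskip

We close with two byproducts. The indicator function of a cube of side $\ell$
has $M$ norm $\ell^{1/2}$, so the $X^s$ bound contains the usual gain of half a
derivative in $L^2$ on cubes. Also, given $\sigma\ge s$, we may take
$N\ge\sigma+1$. Then \eqref{ap} gives
$\|u\|_{X^\sigma}\lesssim\|u_0\|_{H^\sigma}$ for data in $H^\sigma$ whose $H^s$
norm lies below a threshold depending on $\sigma$.

\begin{thebibliography}{99}

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin,
\emph{Fourier analysis and nonlinear partial differential equations},
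Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{IPT} M.~Ifrim, B.~Pineau and D.~Tataru,
Global solutions for cubic quasilinear ultrahyperbolic Schr\"odinger flows,
arXiv:2504.06230.

\bibitem{IT1} M.~Ifrim and D.~Tataru,
Global solutions for 1D cubic dispersive equations, Part III: the quasilinear
Schr\"odinger flow, arXiv:2306.00570.

\bibitem{IT2} M.~Ifrim and D.~Tataru,
Global solutions for cubic quasilinear Schr\"odinger flows in two and higher
dimensions, arXiv:2404.09970.

\bibitem{IK} A.~D.~Ionescu and C.~E.~Kenig,
Low-regularity Schr\"odinger maps, II: global well-posedness in dimensions
$d\ge3$, \emph{Comm. Math. Phys.} 271 (2007), 523--559.

\bibitem{Kato} T.~Kato,
On the Cauchy problem for the (generalized) Korteweg--de Vries equation,
in \emph{Studies in applied mathematics}, Adv. Math. Suppl. Stud. 8,
Academic Press, 1983, 93--128.

\bibitem{KPRV} C.~E.~Kenig, G.~Ponce, C.~Rolvung and L.~Vega,
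The general quasilinear ultrahyperbolic Schr\"odinger equation,
\emph{Adv. Math.} 206 (2006), 402--433.

\bibitem{KPV1} C.~E.~Kenig, G.~Ponce and L.~Vega,
Small solutions to nonlinear Schr\"odinger equations,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 255--288.

\bibitem{KPV2} C.~E.~Kenig, G.~Ponce and L.~Vega,
The Cauchy problem for quasi-linear Schr\"odinger equations,
\emph{Invent. Math.} 158 (2004), 343--388.

\bibitem{KT} H.~Koch and N.~Tzvetkov,
On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$,
\emph{Int. Math. Res. Not.} 2003, no.~26, 1449--1464.

\bibitem{LSZZ} N.-A.~Lai, J.~Shao, Z.~Zhang and Y.~Zhou,
Global well-posedness in the critical Besov space of the skew mean curvature
flow in $\R^d$: $d\ge5$, arXiv:2505.03609.

\bibitem{MMT1} J.~L.~Marzuola, J.~Metcalfe and D.~Tataru,
Quasilinear Schr\"odinger equations I: Small data and quadratic interactions,
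\emph{Adv. Math.} 231 (2012), 1151--1172.

\bibitem{MMT2} J.~L.~Marzuola, J.~Metcalfe and D.~Tataru,
Quasilinear Schr\"odinger equations II: Small data and cubic nonlinearities,
\emph{Kyoto J. Math.} 54 (2014), 529--546.

\bibitem{MMT3} J.~L.~Marzuola, J.~Metcalfe and D.~Tataru,
Quasilinear Schr\"odinger equations III: Large data and short time,
\emph{Arch. Ration. Mech. Anal.} 242 (2021), 1119--1175.

\bibitem{Mey} Y.~Meyer,
Remarques sur un th\'eor\`eme de J.-M.~Bony,
\emph{Rend. Circ. Mat. Palermo} (2), Suppl. 1 (1981), 1--20.

\bibitem{PT} B.~Pineau and M.~A.~Taylor,
Low regularity solutions for the general quasilinear ultrahyperbolic
Schr\"odinger equation, arXiv:2310.19221.

\bibitem{SZ} J.~Shao and Y.~Zhou,
Local well-posedness for the quasilinear Schr\"odinger equations via the
generalized energy method, arXiv:2311.02556.

\end{thebibliography}

\end{document}
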